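\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\Sm{{\cal S}}
\def\e{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Convexity and classification for compact\\ Poisson-Nijenhuis manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact real analytic symplectic manifolds with a compatible Poisson structure of maximal rank whose modular vector field is periodic. We prove a convexity theorem: the Nijenhuis eigenvalues can be labelled as global continuous functions, they are action variables, their level sets are connected and their image is a marked order polytope. When the second Betti number is one, we show that the underlying poset is minuscule and that the manifold has the rational homotopy type of an irreducible compact hermitian symmetric space. No symmetry other than the modular flow is assumed. The proof combines volume estimates near the collisions of eigenvalues, obstructions to symplectic fillings and an action of $\mathfrak{sl}_2$ on cohomology.
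\end{abstract}

\section{Introduction}

A Poisson structure $\Pi$ that is compatible with a symplectic form $\Omega$ defines a {\it Nijenhuis tensor} $N=\Pi\circ\Omega$, whose eigenvalues are in involution \cite{MM}. On a compact manifold these eigenvalues have critical points and usually collide, and little is known about their global behaviour (see \cite{BKM}). The basic compact examples were found in \cite{KRR}: they are the hermitian symmetric spaces, with the Kirillov-Kostant-Souriau form and the Bruhat-Poisson structure. Bonechi, Qiu and Tarlini \cite{BQT} computed the spectrum for the classical groups. They found, case by case, that the eigenvalues are action variables and fill a convex polytope, the {\it bihamiltonian polytope}, which for Grassmannians is that of Gelfand and Tsetlin. The two exceptional spaces were studied in \cite{BQTV}.

These structures are the input of a program for quantizing symplectic groupoids \cite{BCQT,Bo}, where the polytope becomes the space of units of a groupoid of level sets. For a general structure even a good global labelling of the eigenvalues is not evident, and in \cite{Bo} it is an assumption. Two questions arise. Is the polytope a consequence of the bihamiltonian geometry, or of the Lie group that was used to compute it? And which other compact examples are there? The converse statement of \cite{KRR} only concerns the Bruhat-Poisson structure on flag manifolds.

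We address both questions for real analytic structures of maximal rank whose modular vector field has a periodic flow. The examples of \cite{BQT} have these properties. Some condition like periodicity is needed, since on a surface every function is the eigenvalue of a Poisson-Nijenhuis structure.

Our first result, Theorem \ref{convexity}, is a convexity theorem. The eigenvalues can be labelled by the elements of a poset $P$ so that they are continuous on $M$ and are action variables on a connected dense open set. Their level sets are connected and their image is
\begin{equation}\label{marked}
\Delta=\{x\in\R^P\ |\ x_p\leq x_q \ \hbox{ for } p\prec q,\quad a^-_p\leq x_p\leq a^+_p\}
\end{equation}
for suitable constants $a_p^\pm$. Inequalities of Gelfand-Tsetlin type are thus forced by the bihamiltonian structure alone. Our second result, Theorem \ref{classification}, treats the case $b_2(M)=1$. Then $P$ is a {\it minuscule poset}, and $M$ has the rational homotopy type of a Grassmannian, of $SO(2m)/U(m)$, of an even dimensional quadric, or of one of the two exceptional hermitian symmetric spaces. The Dynkin diagrams, including $E_6$ and $E_7$, appear although no Lie group is given. We do not determine $M$ up to symplectomorphism.

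The convexity theorem of \cite{At,GS} does not apply here, because the torus acts only on an open set. Its extension to Gelfand-Tsetlin systems in \cite{La} uses a chain of compact groups acting on $M$, and convexity can fail for integrable systems with singular fibres \cite{RWZ}. Our strategy is the following. A maximum principle for $\det(t-N)$ shows that every isolated cluster of eigenvalues generates a circle action. This bounds the volume of the region where eigenvalues are close, and the bound is strong enough to control collisions in codimension one and two. It follows that the eigenvalues have no monodromy. A non convex corner would then give a symplectic filling of a contact manifold that has none; the relation between such corners and overtwisted discs is due to Lerman \cite{Le}. When $b_2=1$, half the trace of $N$ turns out to be a self-indexing moment map. Cho and Kim \cite{CK} proved the hard Lefschetz property for such maps. We obtain the Lefschetz $\mathfrak{sl}_2$ explicitly in terms of $P$, and conclude by a combinatorial theorem of Proctor \cite{Pr2}.

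Section 2 collects the definitions and the results that we quote. In Section 3 we construct the circle actions and prove the volume estimates. Section 4 describes the simplest collisions, and Section 5 gives the global labelling. Convexity is proved in Section 6 and the classification in Section 7.

\bigskip
\noindent{\bf Notations}. Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=-dH$, and $\T^r=\R^r/\Z^r$. Volumes on symplectic manifolds are Liouville volumes, and $|A|$ is the Lebesgue measure or the cardinality of $A$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant, for small values of the parameter $\e$.

\section{Generalities}

\subsection{Poisson-Nijenhuis structures}

Let $(M,\Omega)$ be a symplectic manifold of dimension $2n$ and let $\Pi$ be a Poisson bivector with $[\Pi,\Omega^{-1}]=0$. The tensor $N=\Pi\circ\Omega$ has vanishing torsion, and $\det(t-N)=Q(t)^2$ for a monic polynomial $Q$ of degree $n$. By eigenvalues we mean the $n$ roots of $Q$. Their sum is $h=\frac12\Tr N$. Up to a constant factor, $\chi=X_h$ is the modular vector field of $\Pi$ for the Liouville volume \cite{DF}.

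\begin{defn}
We call $(M,\Omega,\Pi)$ a periodic PN manifold if $M$ is compact and connected, all the data are real analytic, and
\begin{itemize}
\item[$i$)] $N$ has maximal rank: the differentials of $\Tr N,\ldots,\Tr N^n$ are independent at some point;
\item[$ii$)] the flow of $\chi$ is periodic.
\end{itemize}
\end{defn}

From now on $M$ is a periodic PN manifold. The change $(\Omega,\Pi)\mapsto(s\Omega,\Pi/s)$ preserves $N$ and rescales $\chi$, so we assume that the time one map of $\chi$ is the identity. We may also replace $N$ by $aN+b$ with $a>0$.

\begin{example}{\rm
The Bruhat-Poisson structure on a classical compact hermitian symmetric space has maximal rank \cite{BQT}. Its modular vector field generates the circle in the maximal torus determined by the sum of the positive roots \cite{ELW}. These spaces are therefore periodic PN manifolds.}
\end{example}

On a closed connected manifold a non real eigenvalue of a Nijenhuis tensor is constant \cite[Theorem 6.1]{BKM}, and maximal rank excludes constant eigenvalues. The spectrum is then real, and we get a continuous map
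$$\Phi=(\nu_1\leq\ldots\leq\nu_n):M\rightarrow\R^n\,.$$
For a smooth function $F$ with derivative $f$, put $H_F=\sum_iF(\nu_i)=\frac12\Tr F(N)$ and $\Omega_f=\Omega(f(N)\,\cdot\,,\cdot)$. The functions $H_F$ are in involution, and
\begin{equation}\label{hierarchy}
d\Omega_f=0,\qquad dH_F=f(N)^*dh=-\iota_\chi\Omega_f,\qquad \Omega_f^n=\prod_if(\nu_i)\,\Omega^n\,.
\end{equation}
These facts are standard for polynomials \cite{MM}. They extend to smooth $F$ by approximation, since the spectrum is real.

We will often use the {\it splitting theorem} \cite[Section 3]{BKM}. If the eigenvalues at $x$ are divided into groups with no common value, then a neighbourhood of $x$ is a product with one factor for each group, and $N$ is the product of tensors on the factors. The factors are $\Omega$-orthogonal and $\Omega$ is closed, so $\Omega$ splits as well.

\subsection{Circle actions, analytic sets and fillings}

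We quote three groups of results.

(T1) The moment map of a circle action on a compact connected symplectic manifold is Morse-Bott with even indices. It has exactly one critical component of index zero, and this has the same fundamental group as the manifold. The restriction of real equivariant cohomology to the fixed set is injective. See \cite{At,Ki,Li}.

(T2) We use freely the stratifications, triangulations and curve selection lemma for subanalytic sets. A real analytic set has a fundamental class modulo two \cite{BH}. Hence, if a contractible loop meets the zero set of an analytic function only transversally, at points where this set is a smooth hypersurface, then it does so an even number of times.

(T3) Let $Y$ be the boundary of a compact symplectic $4$-manifold, and let $\alpha$ be a primitive of the symplectic form near $Y$ whose Liouville vector field points outwards. Then the contact structure $\ker\alpha|_Y$ is tight \cite{Gr,El1}. In particular, no Legendrian curve bounding an embedded disc has its contact framing equal to the framing given by the disc. Moreover, $Y$ is not the $3$-torus with the contact structure $\cos(j\varphi)d\theta_1+\sin(j\varphi)d\theta_2=0$, $\varphi\in\R/2\pi\Z$, for any $j\geq2$ \cite{El2}.

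\subsection{Order polytopes and minuscule posets}

A polytope of the form (\ref{marked}) is a {\it marked order polytope} \cite{ABS}. When all $a_p^-=0$ and all $a_p^+=1$ it is the {\it order polytope} of $P$. Its vertices are the indicator functions of the {\it filters}, that is, of the upward closed subsets of $P$. We write $I\lessdot K$ if $I\subset K$ are filters and $|K|=|I|+1$.

Let $G/H$ be an irreducible compact hermitian symmetric space with $G$ simply laced. Its Schubert cells, with the Bruhat order, form the lattice of filters of a connected self dual poset \cite{Pr1}. These are the {\it minuscule posets}: rectangles for Grassmannians, shifted staircases for $SO(2m)/U(m)$, double tailed diamonds for even quadrics, and two posets with $16$ and $27$ elements for $E_6$ and $E_7$.

\begin{theorem}[Proctor \cite{Pr2}]\label{proctor}
Let $P$ be a poset with $n$ elements. Suppose that there is a function $w:P\rightarrow\Q$ such that, for every filter $K$,
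\begin{equation}\label{labelling}
\sum_{p\in\min K}w(p)-\sum_{p\in\max(P\setminus K)}w(p)=2|K|-n\,.
\end{equation}
Then every connected component of $P$ is a minuscule poset.
\end{theorem}

\section{The action variables}

For $t\in\R$ let $M_t=\{Q(t)\neq0\}$. On $M_t$ we have $h=h_<+h_>$, where the two terms are the sums of the eigenvalues below and above $t$. Both are analytic and locally of the form $H_F$. Their vector fields $X_<$ and $X_>$ preserve $\Phi$, so they are complete.

\begin{lemma}\label{periodic}
Every component of $M_t$ contains a zero of $\chi$. The time one maps of $X_<$ and $X_>$ are the identity.
\end{lemma}
{\it Proof}. The function $|Q(t)|$ vanishes on the boundary of the component, so it has a maximum at some point $x$ of the component. By (\ref{hierarchy}),
$$d\log|Q(t)|=(N^*-t)^{-1}dh\,,$$
so that $\chi(x)=0$. Near $x$ the manifold splits into two factors, and $X_<,X_>$ are the components of $\chi$. A trajectory of $\chi$ that starts close to $x$ stays in this product and closes at time one. The time one maps of $X_<$ and $X_>$ are then the identity near $x$. They are analytic, so they are the identity on the whole component. \qed

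\medskip
The zero set of $\chi$ has finitely many components, and by (\ref{hierarchy}) the map $\Phi$ is constant on each of them. We call the eigenvalues that occur there the {\it marks}, and denote their finite set by $\Sm$. Let $\A$ be the arrangement in $\R^n$ of the hyperplanes $x_i=x_j$ and $x_i=c$, $c\in\Sm$. Its {\it faces} are its relatively open cells, and its {\it regions} are the faces of dimension $n$.

The following local setting will be used throughout. Let $z\in\Phi(M)$, let $\F$ be a component of $\Phi^{-1}(z)$, let $B$ be a small ball centred at $z$, and let $U$ be the component of $\Phi^{-1}(B)$ that contains $\F$. Let $c_1<\ldots<c_s$ be the distinct coordinates of $z$, with multiplicities $m_j$. On $U$ the eigenvalues form $s$ {\it clusters}. By Lemma \ref{periodic} their sums $h_1,\ldots,h_s$ generate an action of $\T^s$ that preserves $\Phi$. We call the $j$-th cluster {\it free} if $c_j\notin\Sm$. The number $r$ of free clusters is the dimension of the face containing $z$.

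\begin{lemma}\label{homology}
The orbits of the torus $\T^r$ generated by the free clusters induce an injection $H_1(\T^r;\Q)\rightarrow H_1(U;\Q)$. In particular $\T^r$ acts locally freely.
\end{lemma}
{\it Proof}. Choose separating values $t_0<c_1<t_1<\ldots<c_s<t_s$, and let the $j$-th cluster be free. Let $F$ be supported in $(t_{j-1},t_j)\setminus\Sm$ and equal to $1$ near the values that this cluster takes on $U$. Both $\Omega_f$ and $H_F$ vanish near the zeros of $\chi$. By (T1) there is a $\chi$-invariant one form $\alpha$ on $M$ with
$$d\alpha=\Omega_f,\qquad\alpha(\chi)=H_F\,.$$

For $k\geq j$, the vector field $X_>$ on $M_{t_k}$ lies in the kernel of $\Omega_f$. The integral of $\alpha$ over its time one orbits is therefore locally constant. It vanishes at a zero of $\chi$, so it vanishes everywhere by Lemma \ref{periodic}. The same holds for $X_<$ on $M_{t_k}$ when $k<j$. On $U$ the form $\alpha$ is closed and $\alpha(\chi)=m_j$. Its period on the orbits of $h_k$ is then $m_j\delta_{jk}$, and the statement follows. \qed

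\medskip
Over a region we have $r=n$, so $\Phi$ is a proper submersion. We call the components of the preimages of the regions the {\it chambers}. There are finitely many of them. Each one is a bundle over its whole region, and its fibres are single orbits of $\T^n$. The complement of their union is a proper analytic subset of $M$.

Lemma \ref{homology} allows us to reduce by $\T^r$ without meeting orbifolds. Choose $r$ invariant closed one forms on $U$ with integer periods, whose matrix of periods on the orbits of $\T^r$ is invertible. Integrating them gives a map $\theta:U\rightarrow\T^r$ that is equivariant up to an isogeny. We define the {\it slice}
$$W=\theta^{-1}(0)\cap\{h_j=m_jc_j\ \hbox{ for every free cluster}\}\,.$$
It is a symplectic submanifold of dimension $2(n-r)$, and it meets each orbit in this level set in a finite non empty set. Locally it is identified with the space of orbits, and we give it the resulting analytic structure. The map $\Phi$ sends $W$ properly to the disc $D\subset B$ through $z$ orthogonal to the face.

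Let $g$ be the squared distance from $\Phi$ to the affine span of the face. It is a symmetric polynomial in each cluster, so it is analytic on $U$. We put $Z=\{g=0\}\cap W=\F\cap W$.

\begin{lemma}\label{volume}
For Borel sets $A\subset\R^n$ and $A'\subset D$ we have
$$\vol\Phi^{-1}(A)\lesssim|A|,\qquad \vol\big(W\cap\Phi^{-1}(A')\big)\lesssim|A'|\,.$$
If the face has codimension $k$, then its preimage has codimension at least $k$ in $M$, and $Z$ has codimension at least $k$ in $W$.
\end{lemma}
{\it Proof}. Each chamber pushes the Liouville measure forward to a measure of density at most one. This gives the first estimate. Now vary the levels of the $h_j$ in the definition of $W$. By Fubini's theorem the second estimate holds for almost every level. For a continuous test function with compact support in $D$, the integral over the slice is continuous in the level. So the estimate holds for every level.

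In particular $\vol\{g<\e^2\}\lesssim\e^k$, both in $U$ and in $W$. If $g\geq0$ vanishes on a submanifold of codimension $d$, then it is bounded by a multiple of the squared distance from it, so that $\vol\{g<\e^2\}\gtrsim\e^d$. Hence $d\geq k$. \qed

\begin{lemma}\label{simply}
The manifold $M$ is simply connected.
\end{lemma}
{\it Proof}. Let $S$ be the minimum set of $h$. For $f>0$ the form $\Omega_f$ is symplectic, and $H_F$ is a moment map for $\chi$. The index of $H_F$ along $S$ is constant on the convex set of such $f$, so it is zero. By (T1), $H_F\geq H_F(S)$ for every $F$ with $f>0$. Approximating step functions we get $\nu_i\geq\nu_i(S)$ for all $i$. Lemma \ref{volume} then gives $\vol\{h<h(S)+\e\}\lesssim\e^n$. Since $h$ is Morse-Bott, $S$ is a point, and (T1) applies. \qed

\section{Walls and links}

We start from an elementary estimate.

\begin{lemma}\label{log}
Let $g\geq0$ be smooth near $0\in\R^2$, with $\Hess g(0)=0$, and suppose that $g$ vanishes on an analytic arc issuing from $0$. Then the area of $\{g<\e^2\}$ is $\gtrsim\e\log(1/\e)$. The constant depends only on the arc and on a bound for the fourth derivatives.
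\end{lemma}
{\it Proof}. Since $g\geq0$, the cubic terms at $0$ vanish. So $\Hess g=O(\rho^2)$ at distance $\rho$ from $0$. At distance $d\leq\rho$ from the arc we get $g\lesssim\rho^2d^2$. The set $\{g<\e^2\}$ thus contains a strip of width $\gtrsim\e/\rho$ along the part of the arc where $\rho\geq\sqrt\e$. It remains to integrate in $\rho$. \qed

\begin{proposition}\label{walls}
Let $z$ lie in a face of codimension one. Then one of the following holds.
\begin{itemize}
\item[$i$)] (Facet.) $\F$ is one orbit of $\T^{n-1}$, and $U$ meets only one chamber.
\item[$ii$)] (Regular wall.) Near each point of $\F$ the eigenvalues can be enumerated as $n$ analytic functions with independent differentials, and $U$ meets exactly two chambers.
\end{itemize}
\end{proposition}
{\it Proof}. Here $W$ is a surface, and $g$ is proportional to $(\nu_{i+1}-\nu_i)^2$ or to $(\nu_i-c)^2$. By Lemmas \ref{volume} and \ref{log}, $\Hess g\neq0$ at every non isolated point of $Z$. By the Morse lemma with parameters, $Z$ consists of isolated points and of smooth circles along which $\Hess g\neq0$. The fibre $\F$ is the saturation of any one of these components.

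Suppose that this component is a point. A punctured disc around it lies in one chamber. Every chamber that meets $U$ is a bundle over its whole region, so it meets the saturation of this punctured disc. This gives ($i$).

Suppose that it is a circle, and fix normal segments to it. In each nearby slice, the points where $g$ is critical along these segments form a circle. At a maximum of $g$ on this circle, the differential of $g$ on the slice vanishes. Inside the chambers $g$ has no critical points on the slices, so this maximum is zero. It follows that locally on $U$ we have $g=x^2$, with $x$ analytic and $dx$ independent of the $dh_j$ of the free clusters. The eigenvalues are then locally analytic and independent.

Each chamber meets $U$ in a connected set or not at all. If only one chamber met $U$, some loop would cross the hypersurface $\{g=0\}$ exactly once and no other wall. This is impossible for $\nu_i=c$, because $\nu_i-c$ changes sign. For $\nu_i=\nu_{i+1}$ it contradicts Lemma \ref{simply} and (T2), applied to the discriminant of $Q$. \qed

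\medskip
Fix a chamber and a codimension one face of its region. The closure of the chamber meets the fibre over each point of the face in a connected set, to which we can apply the proposition. The alternative, and the second chamber in case ($ii$), are locally constant along the face. So across each such face a chamber has either a facet or exactly one neighbour.

Let $M^\circ$ be the union of the chambers and of the regular walls. It is open, and by Lemma \ref{volume} its complement is subanalytic of codimension at least two. On $M^\circ$ the local analytic eigenvalues generate periodic flows, by Lemma \ref{periodic} and continuity.

Now let $z$ lie in a face of codimension two. Each chamber meeting $U$ has two codimension one faces with $z$ in their closure, and $U\cap M^\circ$ is connected. These chambers therefore form either a {\it path}, ending in two facets, or a {\it cycle}. We call it the {\it link} of $\F$. Each chamber fills a sector of the disc $D$. Gluing the sectors along the regular walls we get a flat cone, whose total angle is the {\it angle} of the link.

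In this situation we replace $W$ by one of its components. It has dimension four, and $W^\circ=W\cap M^\circ$ is connected. The manifold $W^\circ$ is fibred in lagrangian tori over a finite connected covering of the cone, with the apex and the boundary rays removed. The local analytic eigenvalues give affine coordinates on this base. Since $W^\circ$ is a finite covering of the reduced space, their flows on $W^\circ$ have a common period. The lattice of periods is therefore constant in these coordinates.

\section{The monodromy of the eigenvalues}

The germs of analytic eigenvalues form a covering of $M^\circ$ with $n$ sheets. We are going to show that it is trivial. The only difficult points are the triple collisions. In the next two lemmas, $z$ has one free cluster of multiplicity three, with value $c$, and its other clusters are simple and free. The slice has dimension four, $\dim Z\leq2$, and
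\begin{equation}\label{quadratic}
\vol\{g<\e^2\}\lesssim\e^2\,.
\end{equation}
Let $\Sigma\subset Z$ be the set of points where $Z$ has dimension two.

\begin{lemma}\label{smooth}
The set $\Sigma$ is empty or a smooth closed surface.
\end{lemma}
{\it Proof}. Consider first the generic points of $\Sigma$. There $Z$ is smooth and $\Hess g$ has locally constant rank. This rank is two, for otherwise $g\lesssim x^2+w^4$ in suitable normal coordinates and $\vol\{g<\e^2\}\gtrsim\e^{3/2}$.

We claim that $Z$ is lagrangian at these points. Let $k=\prod(\nu_i-c)$, with the product taken over the triple cluster. It is analytic, commutes with $g$ and satisfies $|k|\lesssim g^{3/2}$. If $Z$ is symplectic near a generic point, the linearized flow of $g$ rotates the normal planes. The cubic term of $k$ is invariant under this rotation, so it vanishes, and $|k|\lesssim g^2$ nearby. The nearby part of $\{g<\e^2\}$ has volume $\gtrsim\e^2$. Its image in $D$ lies in a sector of radius $\e$ and angle $O(\e)$, which contradicts Lemma \ref{volume}.

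Now let $y$ be any point of $\Sigma$. We distinguish three cases according to the rank of $\Hess g(y)$.

{\it Rank at least two}. We can write $g=x_1^2+x_2^2+g_1(w)$ with $w\in\R^2$ and $g_1\geq0$. Since $Z$ has dimension two at $y$, the analytic function $g_1$ vanishes identically. So $Z$ is smooth at $y$.

{\it Rank one}. Write $g=x^2+g_1(p,w)$ with $(p,w)\in\R\times\R^2$ centred at $y$, where the lines $w=const$ are the characteristics of the hypersurface $x=0$. The generic part of $\Sigma$ is lagrangian, so it is tangent to these lines. By analyticity $\Sigma$ is, near $y$, the product of an interval and of the one dimensional part $\Gamma$ of the set $\{w\,|\,g_1(\cdot,w)\equiv0\}$. If the rank is at least two at some point $(p,0)$, then $\Gamma$ is smooth at $0$ by the previous case, and so $\Sigma$ is smooth at $y$. Otherwise Lemma \ref{log} applies to $g_1(p,\cdot)$ uniformly in $p$. Then $\vol\{g<\e^2\}\gtrsim\e^2\log(1/\e)$, against (\ref{quadratic}).

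{\it Rank zero}. We show that this case does not occur. Take coordinates centred at $y$. Since $g\geq0$, the functions $g_\rho(v)=\rho^{-4}g(\rho v)$ converge with all derivatives, as $\rho\rightarrow0$, to a quartic form $q\geq0$. By (\ref{quadratic}) and Fatou's lemma, $\{q<1\}\subset\R^4$ has finite volume. Choose smooth points $y_j\in\Sigma$ with $\rho_j=|y_j|\rightarrow0$ and $y_j/\rho_j\rightarrow v$, so that $q(v)=0$. We claim that in the affine hyperplane $v+v^\perp$
\begin{equation}\label{section}
\vol_3\{q<\delta^2\}\gtrsim\delta^2\qquad\hbox{as }\delta\rightarrow0\,.
\end{equation}

If $\Hess q(v)$ has rank at most one, then $q\lesssim x^2+|w|^4$ in suitable coordinates $(x,w)\in\R\times\R^2$ on the hyperplane, and (\ref{section}) follows. Suppose that the rank is at least two. In a fixed neighbourhood of $v$, the vanishing of two partial derivatives of $g_{\rho_j}$ defines a connected analytic surface that contains all its zeros. The function $g_{\rho_j}$ vanishes on an open subset of this surface, hence on all of it. In the limit, the zero set of $q$ near $v$ is a smooth surface. It is conical, so it meets the hyperplane in a curve, and (\ref{section}) follows again.

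By homogeneity, the section of $\{q<1\}$ by $Rv+v^\perp$ has volume $\gtrsim R^3\cdot R^{-4}$ for large $R$. So $\{q<1\}$ has infinite volume, a contradiction. \qed

\begin{lemma}\label{meridian}
If the link of $\F$ is a cycle, then the monodromy of the eigenvalues along a meridian of $\Sigma$ is trivial.
\end{lemma}
{\it Proof}. There are no facets, so $W\setminus Z=W^\circ$ is a torus bundle over a punctured disc. It is aspherical, with fundamental group $G=\Z^2\rtimes\Z$. Since $Z\setminus\Sigma$ has codimension at least three, $G$ is also the fundamental group of $W\setminus\Sigma$.

Each regular wall in $W^\circ$ exchanges two of the ordered eigenvalues. By Lemma \ref{simply} and (T2), the monodromy of every loop is an even permutation of the triple cluster. The normal subgroup $\Z^2$ is the lattice of periods, and $G$ acts on it through this permutation.

Suppose that the meridian $\gamma$ of a component $\Sigma_0$ of $\Sigma$ has non trivial monodromy. Then $\gamma$ acts on $\Z^2$ as a rotation of order three, and has non zero image in $G/\Z^2$. The normalizer of $\langle\gamma\rangle$ therefore centralizes $\gamma$ and meets $\Z^2$ trivially. So it is infinite cyclic.

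The fundamental group of the normal circle bundle of $\Sigma_0$ maps to this normalizer. Hence the bundle is orientable and its fibre has infinite order in first homology. The surface $\Sigma_0$ is then orientable and the Euler number is zero. Push $\Sigma_0$ off along a section, chosen generically so that it avoids $Z\setminus\Sigma$. We get a map $\Sigma_0\rightarrow W\setminus Z$ with cyclic image on fundamental groups. The target is aspherical, so up to homotopy this map factors through a circle. Thus $[\Sigma_0]=0$ in $H_2(W;\Z/2)$.

On the other hand, $Z$ is a compact polyhedron of dimension two, so $[\Sigma_0]\neq0$ in $H_2(Z;\Z/2)$. For small $B$ the slice $W$ retracts to $Z$, and we have a contradiction. \qed

\begin{proposition}\label{global}
There are a set $P$ with $n$ elements and continuous functions $\lambda_p:M\rightarrow\R$, $p\in P$, such that $Q(t)=\prod_p(t-\lambda_p)$. On $M^\circ$ they are analytic and have independent differentials.
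\end{proposition}
{\it Proof}. By Lemma \ref{simply}, $\pi_1(M^\circ)$ is normally generated by the meridians of the codimension two strata of $M\setminus M^\circ$. Take a small meridian at a generic point $y$ of such a stratum. By Lemma \ref{volume}, $z=\Phi(y)$ lies in a face of codimension at most two.

The monodromy preserves each cluster. It is trivial on a cluster of multiplicity two, by (T2) applied to the discriminant of this cluster in a ball around $y$. The only other possibility is a free triple cluster, with all remaining clusters simple and free. If the link is a path, a labelling of the eigenvalues in its first chamber extends along the path to all of $U\cap M^\circ$. Suppose that it is a cycle. The fibres of $\Phi$ over the face have dimension at most $(n-2)+2$, so near $y$ the stratum maps submersively to the face. We can choose the slice through $y$. The meridian is then homotopic to a meridian of $\Sigma$ in $W$, and Lemma \ref{meridian} applies.

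The covering is therefore trivial, and defines the $\lambda_p$ on $M^\circ$. If $V$ is a small connected neighbourhood of any $x\in M$, then $V\cap M^\circ$ is connected. On it the vector $(\lambda_p)$ stays close to the finite set of permutations of $\Phi(x)$, hence close to a single one. So the $\lambda_p$ extend continuously to $M$. \qed

\section{The bihamiltonian polytope}

Let $J_N=(\lambda_p):M\rightarrow\R^P$. It maps each chamber onto a region of $\A$, and neighbouring chambers onto adjacent regions. The chambers of a link are mapped to consecutive sectors around a face of codimension two.

\begin{proposition}\label{local}
A link that is a cycle has angle $2\pi$. A link that is a path has angle at most $\pi$.
\end{proposition}
{\it Proof}. Let $\mu=J_N-J_N(\F)$ on $W$; it takes values in a plane. The fibration of $W^\circ$ has a constant lattice of periods, and its base is homotopy equivalent to a point or to a circle. So it has global angle coordinates \cite{Du}. In suitable linear coordinates on the plane,
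$$\Omega|_{W^\circ}=d\alpha_0\,,\qquad\alpha_0=\mu_1d\theta_1+\mu_2d\theta_2\,.$$
The Liouville vector field of $\alpha_0$ is radial.

If the link is a cycle, the base has total angle $2\pi j$, a multiple of the angle of the link. The compact domain $\{|\mu|\leq\e\}\subset W$ has as boundary the contact torus of (T3) with this $j$. Hence $j=1$. The angle of the link is a multiple of $2\pi$ by Proposition \ref{global}, so it equals $2\pi$.

Suppose that the link is a path. We first extend $\alpha_0$ across the two facets. Consider one of the boundary rays of the cone, and let $u$ be a linear function of $\mu$ that vanishes on this ray and is positive in the adjacent sector. Along the ray there is one more free cluster. Its sum gives a linear function $\ell$ of $\mu$, which we take positive on the ray. Near the facet $\ell$ is smooth and generates a locally free circle action. By Proposition \ref{walls}($i$), for small $\delta$ the sets $\{\ell=s,\ u\leq\delta\}$ at this end are solid tori.

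The meridian of such a solid torus is an element of the lattice of periods, and the integral of $\alpha_0$ over it is a linear function $m(\mu)$. By Stokes' theorem, $m$ differs by a constant from the area of a meridian disc. This area tends to zero with $\delta$, for every $s$. So $m$ is constant on the ray, and being linear it vanishes there. We conclude that $m$ is a multiple of $u$ and equals the area of the disc.

Let $V$ be the neighbourhood $\{|\ell-\e|<\delta,\ u<\delta\}$ at this end, which is homotopy equivalent to a circle. Let $\beta$ be an $X_\ell$-invariant primitive of $\Omega$ on $V$. We have just seen that $\alpha_0$ and $\beta$ have the same integral over the meridian. After adding a closed form to $\beta$, we have $\alpha_0-\beta=d\psi$ on $V\cap W^\circ$, with $\psi$ invariant. Multiplying $\psi$ by a cutoff function of $u$, we get a smooth invariant primitive $\alpha$ on $V$ that equals $\alpha_0$ for $u\geq\delta/2$. The function $\alpha(X_\ell)-\ell$ is constant, so it is zero. Hence the Liouville vector field of $\alpha$ is transverse to $\{\ell=\e\}$.

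Do this at both ends. Choose a curve in the cone that joins the two boundary rays, is transverse to all rays and is given by $\ell=\e$ near each end. Its preimage $Y$ bounds a compact domain in $W$ that satisfies the hypotheses of (T3). If the angle exceeds $\pi$, consider the torus in $Y$ that lies over the ray at angle $\pi$ from the first end. On that ray $m=0$. The torus is thus foliated by Legendrian curves, which are meridians of the solid torus that it bounds on the side of the first end. Their contact framing is the framing given by the torus, and hence by a meridian disc. This contradicts (T3). \qed

\begin{theorem}\label{convexity}
Let $M$ be a periodic PN manifold. Then $M$ is simply connected, and its Nijenhuis eigenvalues form a continuous map $J_N=(\lambda_p)_{p\in P}$ with the following properties.
\begin{itemize}
\item[$i$)] On the connected dense open set $M^\circ$ it is the moment map of a locally free action of $\T^n$.
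\item[$ii$)] Its image is a marked order polytope $\Delta$ of the form {\rm(\ref{marked})}, for a partial order on $P$ and constants $a_p^\pm\in\Sm$.
\item[$iii$)] All its level sets are connected.
\item[$iv$)] It pushes the Liouville measure forward to $\tau$ times the Lebesgue measure of $\Delta$, for a constant $\tau\in\Q$.
\end{itemize}
\end{theorem}
{\it Proof}. Simple connectivity is Lemma \ref{simply}, and ($i$) follows from Proposition \ref{global} and Lemma \ref{periodic}.

For ($ii$) we pass from local to global convexity. Fix a chamber $C_0$ and a generic point $x_0$ of its region. A generic segment issuing from $x_0$ crosses a sequence of regions. We say that it {\it lifts} if these are the images of a sequence of neighbouring chambers starting at $C_0$. The lift is then unique.

Move the endpoint of the segment generically inside its region. The sequence changes only when the segment passes through a face of codimension two. At that moment a half turn around the face is replaced by the opposite half turn. The sectors visited by a half turn have total angle greater than $\pi$. If the first half turn lifts, Proposition \ref{local} shows that the link is a cycle of angle $2\pi$. So the second one lifts too, and ends in the same chamber. Whether a segment lifts, and the last chamber of the lift, thus depend only on the region of the endpoint.

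Suppose that a chamber $C$ is reached in this way, and let $C'$ be a neighbour. Take endpoints on the two sides of a generic point of the common face. The two sequences of regions differ only by the last crossing, so $C'$ is reached as well. Since $M^\circ$ is connected, every chamber is reached. A segment that ends in the region of $C_0$ crosses no wall, so no other chamber lies over this region.

As $C_0$ and $x_0$ are arbitrary, distinct chambers lie over distinct regions, and $\Delta=J_N(M)$ is convex. Its facets lie in hyperplanes of $\A$. Define $p\preceq q$ if $x_p\leq x_q$ on $\Delta$, and let $a_p^\pm$ be the extreme values of $x_p$ on $\Delta$. These are attained at vertices, so they are marks. This proves ($ii$).

Let $B$ be an open ball centred at $x\in\Delta$. The chambers that meet $J_N^{-1}(B)$ do so in connected sets. Lifting generic segments in $B\cap\Delta$ shows that these sets are joined by regular walls inside $J_N^{-1}(B)$. Their union is dense there, so $J_N^{-1}(B)$ is connected. The fibre over $x$ is the decreasing intersection of the closures of such sets, which proves ($iii$).

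Finally, the finite stabilizer of the action is constant on $M^\circ$, and the fibres are single orbits. So ($iv$) holds, with $1/\tau$ the order of the stabilizer. \qed

\section{The case $b_2(M)=1$}

\subsection{The marks}

\begin{lemma}\label{twomarks}
If $b_2(M)=1$, then there are exactly two marks.
\end{lemma}
{\it Proof}. We have $[\Omega_f]=L(f)[\Omega]$ for a linear functional $L$. For $f>0$ let $\Delta_F$ be the image of $\Delta$ under $(x_p)\mapsto(F(x_p))$. It is the polytope (\ref{marked}) with constants $F(a_p^\pm)$. By (\ref{hierarchy}) and Theorem \ref{convexity}($iv$),
$$|\Delta_F|=L(f)^n|\Delta|\,.$$
In particular $L$ does not vanish on the convex set of positive $f$, so it is positive there. We also have $\Delta_F+\Delta\subset\Delta_{F+{\rm id}}$. Since $L$ is linear, equality holds in the Brunn-Minkowski inequality for $\Delta_F$ and $\Delta$. Therefore $\Delta_F=s\Delta+y$, with $s>0$ and $y\in\R^P$.

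A facet $x_p=x_q$ of $\Delta$ gives $y_p=y_q$, and a facet $x_p=c$ gives $F(c)=sc+y_p$. Consider the graph on $P$ whose edges are the facets of the first kind. To each of its components attach the values $c$ of the facets of the second kind. There are at least two for each component, since $\Delta$ is bounded. Every $F$ with $f>0$ is affine on each of these sets of values, with the same slope. This forces all the sets to be one and the same pair, which we normalize to be $\{0,1\}$. Then $\Delta$ is the order polytope of $P$, and $L(f)=F(1)-F(0)$.

Take now $F(x)=x(1-x)$. The form $\Omega_f$ has a $\chi$-invariant primitive $\alpha$, and $\alpha(\chi)-H_F$ is constant. So $H_F$ is constant on the zero set of $\chi$. It vanishes at the minimum of $h$, where $J_N=0$. Since $F>0$ on $(0,1)$, the only marks are $0$ and $1$. \qed

\subsection{The equivariant cohomology}

In this subsection we assume only that $\Sm=\{0,1\}$. By Theorem \ref{convexity}, $\Delta$ is then the order polytope of $P$. For filters $I\subset K$, let $R(I,K)$ be the set of points where
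$$\lambda_p=1\ \hbox{ for }p\in I,\qquad 0<\lambda_p<1\ \hbox{ for }p\in K\setminus I,\qquad\lambda_p=0\ \hbox{ for }p\notin K\,.$$

\begin{lemma}\label{strata}
The set $R(I,K)$ is a symplectic submanifold of dimension $2|K\setminus I|$. The zeros of $\chi$ are the points $v_I=R(I,I)$, and $h$ has value $|I|$ and index $2|I|$ at $v_I$. There are positive rational numbers $\tau_I$, with $\tau_\emptyset=1$, such that $R(I,K)$ has area $\tau_K/\tau_I$ whenever $I\lessdot K$.
\end{lemma}
{\it Proof}. Near a point of $R(I,K)$, split the manifold as $M^1\times M'\times M^0$ according to the eigenvalue $1$, the intermediate eigenvalues and the eigenvalue $0$. Let $\dim M^0=2m$. The sum $h_0\geq0$ of the cluster at $0$ generates a circle action, so it is Morse-Bott. By Lemma \ref{volume}, $\vol\{h_0<\e\}\lesssim\e^m$. Hence $h_0$ has an isolated non degenerate minimum on $M^0$. In the same way the sum of the cluster at $1$ has an isolated non degenerate maximum on $M^1$. So $R(I,K)$ is locally the factor $M'$. The set $R(I,I)$ is a level set of $J_N$, hence a single point. The statements on $\chi$ and $h$ follow.

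Let $\gamma$ be a chain $I=I_0\lessdot\ldots\lessdot I_k=K$, and consider the open simplex spanned by the corresponding vertices of $\Delta$. Over it the eigenvalues $\lambda_p$, $p\in K\setminus I$, are simple and free. They generate a locally free action of $\T^k$ on the part of $R(I,K)$ above the simplex. The fibres are connected, so they are single orbits, and the stabilizer is constant. Let $1/\tau(\gamma)$ be its order. For $k=1$, $\tau(\gamma)$ is the area of $R(I,K)$. For a maximal chain, $\tau(\gamma)=\tau$ by Theorem \ref{convexity}($iv$).

Cut $\gamma$ at an intermediate filter $L$ into $\gamma'$ and $\gamma''$. The fibre over a point of the simplex close to the vertex $L$ lies in a product neighbourhood $M^1\times M^0$ of $v_L$. There the $\lambda_p$ with $p\in L$ depend only on the first factor and the others only on the second. This fibre, with its torus action, is then the product of a fibre for $\gamma'$ and a fibre for $\gamma''$. So $\tau(\gamma)=\tau(\gamma')\tau(\gamma'')$. All maximal chains have the same value. Completing by a fixed chain from $K$ to $P$, we see that all chains from $\emptyset$ to $K$ have a common value $\tau_K$. The last statement follows. \qed

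\medskip
Let $\tilde\Omega\in H^2_{S^1}(M)$ be the equivariant extension of $[\Omega]$ whose restriction to $v_I$ is $|I|\,t$, where $H^*_{S^1}({\rm pt})=\Q[t]$. The next lemma describes classes of the kind studied in \cite{Ki,GT}.

\begin{lemma}\label{chevalley}
There is a basis $\{\sigma_I\}$ of $H^*_{S^1}(M;\Q)$ over $\Q[t]$, indexed by the filters, with $\deg\sigma_I=2|I|$ and $\sigma_\emptyset=1$, such that $\sigma_I(v_I)\neq0$, $\sigma_I(v_K)=0$ unless $I\subset K$, and
\begin{equation}\label{rule}
(\tilde\Omega-|I|\,t)\,\sigma_I=\sum_{I\lessdot K}\sigma_K\,.
\end{equation}
\end{lemma}
{\it Proof}. Consider the compact invariant subanalytic sets
$$X^I=\{\lambda_p=1\hbox{ for }p\in I\},\qquad X_K=\{\lambda_p=0\hbox{ for }p\notin K\}\,.$$
By the local description in Lemma \ref{strata}, $X^I$ is a symplectic submanifold of codimension $2|I|$ outside a subset of codimension at least $2|I|+2$ in $M$. So it is an oriented cycle and defines an equivariant class $\xi_I$. Similarly $X_K$ is a cycle of dimension $2|K|$.

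The class $\xi_I$ vanishes at $v_K$ unless $I\subset K$. At $v_I$ it is the Euler class of the negative space of $\Hess h$. By Morse theory the $\xi_I$ form a basis. If $|K|=|I|$, the cycles $X^I$ and $X_K$ are disjoint unless $I=K$. In that case they meet only at $v_I$, transversally and positively.

The class $(\tilde\Omega-|I|t)\xi_I$ vanishes at all $v_K$ with $|K|\leq|I|$. It is thus a combination of the $\xi_K$ with $|K|=|I|+1$, and the coefficient of $\xi_K$ is the pairing of $[\Omega]\cup\xi_I$ with $X_K$. The intersection $X^I\cap X_K$ is empty unless $I\lessdot K$. In that case it is the sphere $\{v_I\}\cup R(I,K)\cup\{v_K\}$, and it is transverse and positive along $R(I,K)$. The coefficient is therefore the area $\tau_K/\tau_I$. It suffices to put $\sigma_I=\tau_I\xi_I$. \qed

\subsection{The classification}

\begin{theorem}\label{classification}
Let $M$ be a periodic PN manifold with $b_2(M)=1$. Then, up to an affine change of $N$, its bihamiltonian polytope is the order polytope of a minuscule poset, and $M$ has the rational cohomology ring and the rational homotopy type of the corresponding irreducible compact hermitian symmetric space.

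If we assume only that there are two marks, the same holds with a disjoint union of minuscule posets and the corresponding product of hermitian symmetric spaces.
\end{theorem}
{\it Proof}. By Lemma \ref{twomarks} we can assume in both cases that $\Sm=\{0,1\}$. Put $t=1$ and restrict to the fixed points. The $\sigma_I$ become a basis of the algebra $V$ of rational valued functions on the set of filters. Let $V_{\leq k}$ and $V_{\geq k}$ be the spans of the $\sigma_I$ with $|I|\leq k$ and $|I|\geq k$. The ring $H^*(M;\Q)$ is the graded ring associated to the filtration $V_{\leq k}$. Define
$$D\sigma_I=|I|\sigma_I\,,\qquad E\sigma_I=\sum_{I\lessdot K}\sigma_K\,.$$

By (\ref{rule}), multiplication by $\tilde\Omega$ is the operator $D+E=e^{-E}De^E$. Let $\delta_I$ be the indicator function of $v_I$. It is an eigenvector of this operator with eigenvalue $|I|$, and $\sigma_I(v_I)\delta_I$ equals $\sigma_I$ modulo $V_{\geq|I|+1}$. These properties determine it:
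\begin{equation}\label{delta}
\sigma_I(v_I)\,\delta_I=e^{-E}\sigma_I\,.
\end{equation}

By the localization formula, integration over $M$ defines a non degenerate symmetric form $\langle\ ,\,\rangle$ on $V$ for which the $\delta_I$ are orthogonal. For degree reasons, $V_{\leq k}$ is orthogonal to $V_{\leq n-k-1}$. Define a second form by
$$(x,y)=\langle e^{-E}x,e^{-E}y\rangle\,.$$
By (\ref{delta}) the $\sigma_I$ are orthogonal for it. Put $c_I=(\sigma_I,\sigma_I)\in\Q\setminus\{0\}$. The adjoint of $E$ for this form is
$$E^*\sigma_K=\sum_{I\lessdot K}\frac{c_K}{c_I}\,\sigma_I\,.$$

We have $\langle x,y\rangle=(x,Ay)$ with $A=e^{E^*}e^E$. Hence $A$ maps $V_{\leq k}$ into $V_{\geq n-k}$, and it does so bijectively, because the two dimensions agree by Poincar\'e duality. It follows that $A^{-1}DA$ preserves each $V_{\leq k}$ and acts on $V_{\leq k}/V_{\leq k-1}$ as $n-k$. On the other hand
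$$A^{-1}DA=e^{-E}(D-E^*)e^E\,,$$
and the part of this operator that preserves the degree is $D+[E,E^*]$. We conclude that
\begin{equation}\label{sl2}
[E,E^*]=n-2D\,.
\end{equation}

Let $K$ and $K'$ be distinct filters that cover $I=K\cap K'$, and let $L=K\cup K'$. The coefficient of $\sigma_{K'}$ in $[E,E^*]\sigma_K$ vanishes, which means that $c_K/c_I=c_L/c_{K'}$. Any two coverings that add the same element $p$ are related by a sequence of such squares. So $w(p)=-c_{I\cup\{p\}}/c_I$ depends only on $p$. The diagonal entries of (\ref{sl2}) are then exactly the equations (\ref{labelling}). By Theorem \ref{proctor}, the components of $P$ are minuscule. By Lemma \ref{strata}, $b_2(M)$ is the number of maximal elements of $P$, so $P$ is connected when $b_2(M)=1$.

Let $n(I,K)$ be the number of chains $I\lessdot\ldots\lessdot K$. From (\ref{delta}) and $\sigma_\emptyset=1$ we get, for $I\subset K$,
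$$\sigma_I(v_K)=\frac{n(I,K)}{(|K|-|I|)!}\;\frac{|K|!}{n(\emptyset,K)}\,.$$
The filtered algebra $V$ thus depends only on $P$. Let $G/H$ be the product of hermitian symmetric spaces attached to $P$, with the circle action for which all simple roots have the same weight. Its equivariant Schubert classes have the properties listed in Lemma \ref{chevalley}; equation (\ref{rule}) is the Chevalley formula for a minuscule weight. Hence $H^*(M;\Q)\cong H^*(G/H;\Q)$ as graded rings.

This ring is the quotient of a polynomial ring on generators of even degree by a regular sequence. Such a ring determines the rational homotopy type of a simply connected space \cite{Ha}, and Lemma \ref{simply} completes the proof. \qed

\begin{example}{\rm
The Euler characteristic of $M$ is the number of filters of $P$. The Grassmannian of isotropic planes in the symplectic space $\C^6$ has $b_2=1$, $n=7$ and Euler characteristic $12$. The only minuscule poset with seven elements is a chain, which has eight filters. So this flag manifold carries no periodic PN structure, whatever the symplectic form and the Poisson bivector. The same holds for the two flag manifolds of $F_4$ with $n=15$. Their Euler characteristic is $24$, while the minuscule posets with $15$ elements have $16$, $32$ or $56$ filters.}
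\end{example}

\section{Conclusions}

We have shown that the bihamiltonian polytope is a general feature of periodic PN manifolds, and that for $b_2=1$ the only polytopes and rational homotopy types that can occur are those of hermitian symmetric spaces. We close with the limits of these results.

\medskip
\noindent 1) {\it Finer invariants}. The polytope does not determine $M$. By \cite{BQT}, both $\C P_3$ and the quadric $Sp(2)/U(2)$ give the simplex of dimension three, and their integral cohomology rings differ. This difference is recorded by the numbers $\tau_I$ of Lemma \ref{strata}, which we have not classified. It is natural to ask whether they and the poset determine $M$ up to symplectomorphism. We have also not discussed the realization of the two exceptional posets.

\medskip
\noindent 2) {\it More marks}. Theorem \ref{convexity} holds for every value of $b_2$, but the relation (\ref{sl2}) uses the fact that there are only two marks. We do not know which marked order polytopes occur in general.

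\medskip
\noindent 3) {\it The smooth case}. Analyticity is used to propagate periodicity in Lemma \ref{periodic} and to study the singular fibres in Sections 4 and 5. We do not know whether the theorems hold for smooth structures.

\begin{thebibliography}{99}
\small
\bibitem{ABS} F. Ardila, T. Bliem, D. Salazar, {\it Gelfand-Tsetlin polytopes and Feigin-Fourier-Littelmann-Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A 118 (2011).
\bibitem{At} M. F. Atiyah, {\it Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, {\it Nijenhuis geometry}, Adv. Math. 394 (2022), arXiv:1903.04603.
\bibitem{Bo} F. Bonechi, {\it Multiplicative integrable models from Poisson-Nijenhuis structures}, arXiv:1507.01500.
\bibitem{BCQT} F. Bonechi, N. Ciccoli, J. Qiu, M. Tarlini, {\it Quantization of Poisson manifolds from the integrability of the modular function}, arXiv:1306.4175.
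\bibitem{BQT} F. Bonechi, J. Qiu, M. Tarlini, {\it Complete integrability from Poisson-Nijenhuis structures on compact hermitian symmetric spaces}, arXiv:1503.07339.
\bibitem{BQTV} F. Bonechi, J. Qiu, M. Tarlini, E. Viviani, {\it Nijenhuis tensor and invariant polynomials}, arXiv:2111.09769.
\bibitem{BH} A. Borel, A. Haefliger, {\it La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961).
\bibitem{CK} Y. Cho, M. K. Kim, {\it Hamiltonian circle action with self-indexing moment map}, arXiv:1312.6512.
\bibitem{DF} P. A. Damianou, R. L. Fernandes, {\it Integrable hierarchies and the modular class}, Ann. Inst. Fourier 58 (2008).
\bibitem{Du} J. J. Duistermaat, {\it On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{El1} Y. Eliashberg, {\it Filling by holomorphic discs and its applications}, in Geometry of low-dimensional manifolds 2, Cambridge Univ. Press (1990).
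\bibitem{El2} Y. Eliashberg, {\it Unique holomorphically fillable contact structure on the 3-torus}, Internat. Math. Res. Notices (1996), no. 2.
\bibitem{ELW} S. Evens, J.-H. Lu, A. Weinstein, {\it Transverse measures, the modular class and a cohomology pairing for Lie algebroids}, Quart. J. Math. 50 (1999).
\bibitem{GT} R. Goldin, S. Tolman, {\it Towards generalizing Schubert calculus in the symplectic category}, J. Symplectic Geom. 7 (2009).
\bibitem{Gr} M. Gromov, {\it Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{GS} V. Guillemin, S. Sternberg, {\it Convexity properties of the moment mapping}, Invent. Math. 67 (1982).
\bibitem{Ha} S. Halperin, {\it Finiteness in the minimal models of Sullivan}, Trans. Amer. Math. Soc. 230 (1977).
\bibitem{KRR} S. Khoroshkin, A. Radul, V. Rubtsov, {\it A family of Poisson structures on hermitian symmetric spaces}, Comm. Math. Phys. 152 (1993).
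\bibitem{Ki} F. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press (1984).
\bibitem{La} J. Lane, {\it Convexity and Thimm's trick}, Transform. Groups 23 (2018), arXiv:1509.07356.
\bibitem{Le} E. Lerman, {\it Contact cuts}, Israel J. Math. 124 (2001).
\bibitem{Li} H. Li, {\it $\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem{MM} F. Magri, C. Morosi, {\it A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson-Nijenhuis manifolds}, Quaderno S 19, Universit\`a di Milano (1984).
\bibitem{Pr1} R. A. Proctor, {\it Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. 5 (1984).
\bibitem{Pr2} R. A. Proctor, {\it A Dynkin diagram classification theorem arising from a combinatorial problem}, Adv. Math. 62 (1986).
\bibitem{RWZ} T. Ratiu, C. Wacheux, N. T. Zung, {\it Convexity of singular affine structures and toric-focus integrable Hamiltonian systems}, arXiv:1706.01093.
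\end{thebibliography}

\end{document}
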